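# When Does Flavor Imply $E_8$? Majorana Neutrino Masses at a Point in F-theory GUTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a single enhancement point of an $SU(5)$ F-theory GUT can supply one heavy generation of quarks and charged leptons together with Majorana neutrino masses. We integrate out the Kaluza–Klein tower of the seven-brane theory at tree level and show that the local contribution to the Weinberg operator is a residue, which we evaluate in closed form. If the $10$ curve is smooth, the point must be of type $E_8$. The Peccei–Quinn symmetry is then a consequence, and all such points are described by one normal form. Smoothness cannot be dropped: we construct $E_7$ points, with a cusp on the $10$ curve, which generate all three couplings. In the smooth case the possible monodromy groups are exactly $\mathbb Z_4$, $Dih_4$ and $S_4$. Both dihedral scenarios of Heckman, Tavanfar and Vafa are realized, and their $\mathbb Z_2\times\mathbb Z_2$ Majorana scenario is excluded. The rank of the neutrino mass matrix is fixed by the order of contact of the Higgs and lepton curves. Contact of order three gives three massive neutrinos with $M_{ee}=M_{e\mu}=0$, provided the lepton families are ordered by the vanishing of their wavefunctions.

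## 1 Introduction

Much of the predictive power of F-theory GUTs comes from localization. Gauge fields live on a complex surface $S$, matter lives on curves in $S$, and superpotential couplings arise where the curves meet [2, 3]. A single such point can make one generation much heavier than the others [4, 5]. Small quark mixing then suggests that the up and down points lie close together.

Heckman, Tavanfar and Vafa [1] argued that including neutrinos forces all these interactions into one point of $E_8$ enhancement, and they classified its monodromy groups. For Majorana neutrinos they found $\mathbb Z_2\times\mathbb Z_2$ and two realizations of $Dih_4$. Their analysis is based on selection rules. It identifies matter curves with monodromy orbits and places the right-handed neutrinos on a curve. The classification also takes a Peccei–Quinn symmetry as input. Whether the allowed couplings are nonzero, and of the desired rank, is left open.

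Cubic couplings have since become computable. They are residues [7], also for the non-diagonalizable Higgs fields, or T-branes, which describe monodromy [8]. Explicit $E_7$ and $E_8$ backgrounds were studied in [8, 9], and charged fermion masses were fitted in [10, 11].

The Majorana mass, however, comes from the quartic Weinberg operator $(H_uL)^2$. Its Kaluza–Klein origin was proposed and estimated in [6], and a separate contribution from moduli was identified in [12]. Quartic couplings are known to be Massey products [13], and one involving a $10$ and three five-plets was obtained at weak coupling in [14]. To our knowledge the Weinberg operator has not been computed at an $E_7$ or $E_8$ point.

In this paper we compute it, and use the answer to replace the selection rules of [1] by necessary and sufficient conditions. We find that *flavor implies $E_8$ whenever the $10$ curve is smooth, while $E_7$ suffices once that curve may be singular.* The first statement holds for arbitrary T-brane data and uses none of the three assumptions above. We then classify all Majorana points with a smooth $10$ curve and find their neutrino mass matrices.

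Our results concern the tree-level superpotential of the eight-dimensional gauge theory near a point, as in [7–11]. We do not construct compact models.

Section 2 fixes the setting, and section 3 derives the residue formula. Section 4 settles when $E_8$ is required. Section 5 gives the classification and its consequences for lepton mixing, and section 6 concludes. The appendices evaluate the residues and determine the monodromy groups.

## 2 Building Blocks

In this section we recall how localized matter is described and state our assumptions.

### 2.1 Higgs Fields and Localized Modes

Let $R=\mathbb C\{x,y\}$ be the ring of holomorphic germs at $p\in S$, with maximal ideal $\mathfrak m$. A point of type $\mathfrak g$ is a germ $\Phi$ valued in a simple ADE algebra $\mathfrak g$, commuting with an $A_4$ subalgebra $su(5)_{GUT}$, and nilpotent at $p$.

Only $E_7$ and $E_8$ contain both quark couplings. The $A$ series has no $10$. A $U(1)$ charge forbids $5\times10\times10$ in the $D$ series, and forbids $\bar5\times\bar5\times10$ in $E_6$.

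In $E_8$, $\Phi$ is a traceless endomorphism of a rank five bundle $V$. The $10$, $\bar5$ and $5$ take values in $V$, $\Lambda^2V$ and $\Lambda^2V^*$. The up coupling is contraction, and the down coupling is the wedge product. For $E_7$ one takes $V=V_3\oplus\mathbb C^2$, with $\Phi$ scalar on $\mathbb C^2$, and keeps only the singlets of the $SU(2)$ acting on $\mathbb C^2$.

Write $D$ for the action of $\Phi$ on any of these bundles. Following [8], a mode localized on a curve is a meromorphic section $X$, with poles only on that curve, such that $DX$ is holomorphic. Adding a holomorphic section to $X$ is a gauge transformation. The wavefunction is the class of $DX$ in $\operatorname{coker}D$.

If the curves of $X_1$ and $X_2$ have no common component, the cubic coupling is the Grothendieck residue [7, 8]

$$
\operatorname{Res}\ \operatorname{Tr}\big([X_1,X_2]\,DX_3\big)\,dx\wedge dy. \tag{2.1}
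$$

We use three standard properties of this residue [17]:

- It vanishes on terms with poles on only one of the two curves.
- If the pole along one curve is simple, one may take the Poincaré residue along that curve and then sum the residues at $p$ over its branches.
- For a nowhere vanishing two-form $\Omega$, the pairing $\operatorname{Res}[\varphi\varphi'\Omega/(fg)]$ is nondegenerate on functions modulo $(f,g)$. Its rank is the intersection multiplicity $I(f,g)$.

We suppress nonzero overall constants in the final couplings.

### 2.2 Majorana Points

Let the three $10_M$'s be modes of a block $U$ in a $\Phi$-invariant splitting $V=U\oplus U'$. We allow $U'=0$, so this does not restrict $\Phi$. With $n=\operatorname{rank}U$, put

$$
P(t)=\det(t-\Phi|_U)=t^n-e_1t^{n-1}+\dots+(-1)^ne_n. \tag{2.2}
$$

All the $e_i$ lie in $\mathfrak m$. By the $10$ curve we always mean the full divisor $\Sigma_{10}=\{e_n=0\}$ of this block, and we call it smooth if $e_n\notin\mathfrak m^2$. The monodromy group $G$ is the Galois group of $P$ over the fraction field of $R$.

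The group $U(1)_U$ acting with charge $5-n$ on $U$ and $-n$ on $U'$ commutes with $\Phi$. Each MSSM multiplet is taken to have a definite charge. We call $p$ a *Majorana point* if:

- **(a)** $H_u$, $L$ and $H_d$ are localized on curves $\Sigma_H$, $\Sigma_L$ and $\Sigma_d$, no two of which share a component. Each component of $\Sigma_H$ and $\Sigma_L$ is a simple zero of $\det D$ in its sector and does not lie in $\Sigma_{10}$.
- **(b)** For generic Higgs wavefunctions, the up and down couplings have rank one as bilinear forms on germs of matter wavefunctions.
- **(c)** $(H_uL)^2$ is neutral under $U(1)_U$.

These conditions fix the sectors. The up coupling requires $H_u\in\Lambda^2U^*$. If $L\in\Lambda^jU\otimes\Lambda^{2-j}U'$, then $H_uL$ has charge $5(j-2)$, so $L\in\Lambda^2U$. The down coupling now gives

$$
n\geq3,\qquad H_d\in\Lambda^{n-3}U\otimes\Lambda^{5-n}U'. \tag{2.3}
$$

Thus $\Sigma_H$ and $\Sigma_L$ both lie in the zero set of $\Delta=\pm\prod_{i<j}(t_i+t_j)$, where the $t_i$ are the roots of $P$:

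$$
\Delta=\begin{cases}e_1e_2-e_3,&n=3,\\ e_3^2-e_1e_2e_3+e_1^2e_4,&n=4,\\ e_5^2-e_2e_3e_5+e_3^2e_4,&n=5\quad(e_1=0).\end{cases} \tag{2.4}
$$

We call $U$ *cyclic* if $U\simeq R[t]/(P)$, with $\Phi$ acting as $t$. This is automatic when $\Sigma_{10}$ is smooth. Indeed, a determinant vanishing to first order forces $\Phi|_U(p)$ to have corank one. It is therefore a single Jordan block, and a cyclic vector at $p$ stays cyclic nearby.

## 3 The Weinberg Operator as a Residue

We now compute the quartic coupling for a cyclic block. Such a block contains no singlet localized on a curve, as in the brane recombination analysis of [8]. The heavy neutrinos are instead Kaluza–Klein modes spread over the spectral surface. Their exchange nevertheless leaves a local term.

### 3.1 Integrating Out the Kaluza–Klein Tower

Introduce an odd parameter $\epsilon$, and set $\mathcal A=\delta A^{(0,1)}+\epsilon\,\delta\Phi$ and $\mathbf d=\bar\partial+\epsilon D$. The seven-brane superpotential [2, 3] becomes

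$$
W=\tfrac12\langle\mathcal A,\mathbf d\mathcal A\rangle+\tfrac16\langle\mathcal A,[\mathcal A,\mathcal A]\rangle. \tag{3.1}
$$

The pairing takes the coefficient of $\epsilon$ in the trace of the product and integrates it against $dx\wedge dy$.

By $SU(2)_L$ invariance it suffices to keep the electrically neutral components of $H_u$ and $L$. They lie in the subalgebra

$$
so(2n)=\Lambda^2U^*\oplus\operatorname{End}U\oplus\Lambda^2U,
$$

whose first and last summands are abelian. The middle summand includes the relevant Cartan direction of $SU(5)_{GUT}$.

Let $X$ and $Y$ be the meromorphic sections for $H_u$ and $L$. Choose cutoffs $\chi,\psi$ supported in thin tubes around $\Sigma_H,\Sigma_L$ and equal to one near these curves. The zero modes are represented by

$$
\mathcal A_H=\bar\partial\chi\,X+\epsilon\chi\,DX,\qquad \mathcal A_L=\bar\partial\psi\,Y+\epsilon\psi\,DY. \tag{3.2}
$$

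Define

$$
C=[Y,X],\qquad A=[Y,DX],\qquad B=[DY,X],\qquad DC=A+B. \tag{3.3}
$$

Here $A$ has poles only on $\Sigma_L$, and $B$ only on $\Sigma_H$. Put $\theta_H=\psi\bar\partial\chi$, $\theta_L=\chi\bar\partial\psi$ and $\omega=\bar\partial\psi\wedge\bar\partial\chi$. The only source quadratic in the two zero modes is

$$
J=[\mathcal A_L,\mathcal A_H]=\omega C+\epsilon(\theta_HB-\theta_LA). \tag{3.4}
$$

We must integrate out the field $s$ in $\frac12\langle s,\mathbf ds\rangle+\langle s,J\rangle$.

For a cyclic block, $\operatorname{End}U\simeq R[t_1,t_2]/(P(t_1),P(t_2))$, and $D$ is multiplication by $t_1-t_2$. Its cokernel is free, so its image is a direct summand.

In this cokernel the class of $A$ equals minus the class of $B$. It can thus be singular only at $p$, and is holomorphic by Hartogs' theorem. Let $\Theta$ be a holomorphic matrix representing it. Then

$$
A-\Theta=DA',\qquad B+\Theta=DB', \tag{3.5}
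$$

where $A'$ has poles only on $\Sigma_L$ and $B'$ only on $\Sigma_H$.

Using $\bar\partial\theta_H=-\bar\partial\theta_L=\omega$, we obtain $J=\mathbf dK+J_0$, with

$$
K=\theta_HB'-\theta_LA'+\epsilon\chi\psi\,\Theta,\qquad J_0=\omega\,(C-A'-B'),\qquad DJ_0=0. \tag{3.6}
$$

Both forms are smooth and supported near $p$. The shift $s\to s-K$ replaces $J$ by $J_0$ and produces the quartic term

$$
W_\nu=-\tfrac12\langle K,J+J_0\rangle=-\tfrac12\int\chi\psi\,\omega\wedge\operatorname{Tr}\big[\Theta(2C-A'-B')-B'A+A'B\big]\,dx\wedge dy. \tag{3.7}
$$

Integration against $\omega$ computes the residue, for any choice of cutoffs. We normalize the pairing so that it does so with coefficient one. Since $\chi\psi\,\omega=\frac14\bar\partial\psi^2\wedge\bar\partial\chi^2$, the integral in (3.7) is one quarter of a residue.

Let $\simeq$ denote equality up to terms with poles on only one curve. The identity $\operatorname{Tr}(C\,DC)=0$ gives

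$$
\operatorname{Tr}B'A\simeq-\operatorname{Tr}C(B+\Theta)=\operatorname{Tr}C(A-\Theta),\qquad \operatorname{Tr}A'B\simeq-\operatorname{Tr}C(A-\Theta).
$$

We conclude that *the local contribution to the Weinberg operator is*

$$
\boxed{\,W_\nu=\tfrac14\operatorname{Res}\ \operatorname{Tr}\Big([Y,X]\big([Y,DX]-2\Theta\big)\Big)\,dx\wedge dy.\,} \tag{3.8}
$$

This expression is independent of the choices made. Two choices of $\Theta$ differ by $D\gamma$ with $\gamma$ holomorphic, and $\operatorname{Tr}(C\,D\gamma)=-\operatorname{Tr}((A+B)\gamma)\simeq0$. Under a gauge transformation $X\to X+\gamma$ we may take $\delta\Theta=-[DY,\gamma]$. The trace then changes by

$$
\operatorname{Tr}\big([Y,X][DY,\gamma]-[DY,X][Y,\gamma]\big)
$$

up to terms with no residue. This vanishes by the Jacobi identity, since $[X,\gamma]=0$. The argument for $Y$ is the same.

It remains to account for $J_0$. Suppose $S$ is compact and the construction applies at every point of $\Sigma_H\cap\Sigma_L$. Then $J_0$ is a $(0,2)$-form valued in the bundle $Z=\ker D$. An exact piece $\bar\partial\zeta$ is removed by the shift $s\to s-\zeta$. This generates no quartic term, because neither $\zeta$ nor $J_0$ contains $\epsilon$.

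Hence, if the class of $J_0$ in $H^2(S,Z)$ vanishes, the full tree-level operator is the sum of the residues (3.8). Otherwise there is also a cubic coupling of $H_uL$ to finitely many deformations of the spectral surface. These are the right-handed neutrinos of [12], and their seesaw contribution depends on global data. In what follows we study the local term.

### 3.2 The Couplings in Closed Form

We evaluate (3.8) for cyclic blocks with $n=3$, and with $n=4$ and $\Sigma_{10}$ smooth. As is usual for spectral covers [15], split $P=E+tO$, where $E$ and $O$ are polynomials in $m=-t^2$. One of the two is monic up to sign and defines a smooth surface $\widehat S$ over $S$:

| | $E$ | $O$ | $\widehat S$ | $m'$ | $\Omega$ |
|---|---|---|---|---|---|
| $n=3$ | $e_1m-e_3$ | $e_2-m$ | $O=0$ | $e_1$ | $dx\wedge dy$ |
| $n=4$ | $m^2-e_2m+e_4$ | $e_1m-e_3$ | $E=0$ | $e_2-m$ | $dx\wedge dy/(m-m')$ |

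The form $\Omega$ is holomorphic and nowhere zero on $\widehat S$. In both cases the five-plets live on the curve

$$
F\equiv e_1m-e_3=0\quad\text{in }\widehat S, \tag{3.9}
$$

and the norm of $F$ from $\widehat S$ to $S$ is $\Delta$. On this curve two roots obey $t_1+t_2=0$. Their product is $m$, and the product of the remaining roots is $m'$.

By (a) we can factor $F=fgk$, where $f=0$ and $g=0$ map birationally to $\Sigma_H$ and $\Sigma_L$. The factor $k$ describes any further branches, and is a unit if there are none. The components are glued at $p$ (compare [16]), and the wavefunctions of $H_u$ and $L$ are $gk\,h_u$ and $fk\,\ell$, with $h_u$ and $\ell$ arbitrary. Let $\varphi,\varphi'\in R$ be $10_M$ wavefunctions and $h_d\in R$ that of $H_d$. Appendix A shows that

$$
W_u=\operatorname{Res}\frac{h_u\varphi\varphi'\,\Omega}{f\cdot m},\qquad W_d=\operatorname{Res}\frac{h_d\,\ell\varphi\,\Omega}{g\cdot m'},\qquad W_\nu=\operatorname{Res}\frac{k\kappa\,h_u^2\ell^2\,\Omega}{f\cdot g}. \tag{3.10}
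$$

Here $\kappa=e_2+e_1^2$ for $n=3$, and $\kappa$ is a unit for $n=4$. The first two expressions are applications of (2.1). The third is the evaluation of (3.8).

Modulo $m$, or modulo $m'$, every function on $\widehat S$ comes from $R$. The ranks of $W_u$ and $W_d$ are therefore $I(f,m)$ and $I(g,m')$, and condition (b) reads

$$
I(f,m)=I(g,m')=1. \tag{3.11}
$$

In particular $f=0$ and $g=0$ are smooth. Let $z$ be a coordinate on $g=0$. For $h_u(p)\neq0$, the neutrino mass matrix is

$$
M(\ell,\ell')=\operatorname{Res}_{z=0}\frac{u(z)\,\ell(z)\ell'(z)\,dz}{z^r},\qquad r=I(f,g)-I(g,k\kappa), \tag{3.12}
$$

with $u(0)\neq0$. As a form on germs it has rank $r$ if $r\geq1$, and it vanishes otherwise.

## 4 When Flavor Implies $E_8$

We can now decide which enhancement is needed. The answer depends on whether $\Sigma_{10}$ is smooth, as it is in the explicit models of [9–11].

### 4.1 A Smooth $10$ Curve Forces $E_8$

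*At a Majorana point with smooth $\Sigma_{10}$, one has $n=4$ and $\mathfrak g=E_8$.*

By (2.3) we need only exclude $n=3$ and $n=5$. If $n=3$, then $\Delta\equiv-e_3$ modulo $\mathfrak m^2$. The curve $\Delta=0$ is smooth, so it cannot contain distinct curves $\Sigma_H$ and $\Sigma_L$.

If $n=5$, then $\Delta\equiv e_5^2$ modulo $\mathfrak m^3$. The curve has multiplicity two at $p$, and hence at most two branches. But in this case it must contain all of $\Sigma_H$, $\Sigma_L$ and $\Sigma_d$.

This leaves $n=4$, which does not fit in $E_7$. The group $U(1)_U$ is then nontrivial, with the following charges:

| | $10_M$ | $5_H$ | $\bar5_M$ | $\bar5_H$ | singlet | $\overline{10}$ |
|---|---|---|---|---|---|---|
| Sector | $U$ | $\Lambda^2U^*$ | $\Lambda^2U$ | $U\otimes U'$ | $U\otimes U'^*$ | $U'^*$ |
| Charge | $+1$ | $-2$ | $+2$ | $-3$ | $+5$ | $+4$ |

These are the Majorana Peccei–Quinn charges of [1, 6]. The last two columns are the sectors used in [1] for supersymmetry breaking and for the $\overline{10}$ messenger. Here they follow from flavor and smoothness alone.

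### 4.2 With a Cusp, $E_7$ Suffices

*For every $r\geq1$ there is a Majorana point of type $E_7$ whose Weinberg operator has rank $r$.*

Take the cyclic block on $V_3$ with

$$
P=(t^2+e_2)(t-e_1)+x(y^{r+1}-x),\qquad e_1=y-x,\qquad e_2=y+x+x^2. \tag{4.1}
$$

Then $F=x(y^{r+1}-x)$, and we choose $f=x$, $g=y^{r+1}-x$ and $k=1$. The three five-plet curves are smooth and distinct:

$$
\Sigma_H:\ x=0,\qquad\Sigma_L:\ x=y^{r+1},\qquad\Sigma_d:\ x=y.
$$

The $10$ curve is

$$
e_3=y^2-x^3+x^2y-xy^{r+1}=0,
$$

an ordinary cusp. It is irreducible, so the three $10_M$'s do share a single curve.

On both $\Sigma_H$ and $\Sigma_L$, each of $m=e_2$, $m'=e_1$ and $\kappa$ equals $y+O(y^2)$. Thus (3.11) holds. Since $I(f,g)=r+1$, equation (3.12) gives rank $r$.

This example avoids the argument of [1] in two ways. Its heavy neutrinos are not confined to a curve, and $H_u$ and $L$ occupy different curves within one monodromy orbit.

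### 4.3 Dirac Scenarios

For the Dirac operator $H_d^\dagger LN_R$, the need for $E_8$ found in [1] holds without any smoothness assumption. In $E_7$ the $\bar5$'s have charges $+2$ and $-3$ under the $U(1)$ acting on $V_3$, and the down coupling uses one of each. So $H_d^\dagger L$ has charge $\pm5$, whereas all singlets in $E_7$ are neutral.

Our formulas also shorten the Dirac list of [1], which allows $\mathbb Z_3$ or $S_3$ when $n=3$. Suppose $\Sigma_{10}$ is smooth and distinct from $\Sigma_H$. Then $f=F$, and a rank one up coupling means $I(e_3,e_2)=1$. On $\Sigma_{10}$ the discriminant of $P$ is $e_2^2(e_1^2-4e_2)$, which vanishes to order three. It is not a square, so $\mathbb Z_3$ is excluded.

## 5 Matter and Monodromy at the $E_8$ Point

In this section $\Sigma_{10}$ is smooth. We first describe all Majorana points, then their monodromy groups, and finally their neutrino mass matrices.

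### 5.1 The Normal Form

*Every Majorana point with smooth $\Sigma_{10}$ arises from the following construction, and every output of the construction is such a point.*

1. Choose $e_2\in\mathfrak m$ and set $e_4=x$. The surface $m^2-e_2m+x=0$ is smooth, with coordinates $(m,y)$.
2. Choose germs $f,g,k$ on this surface with $I(f,m)=I(g,e_2-m)=1$.
3. Define $e_1,e_3\in R$ by $fgk=e_1m-e_3$. Let $\Phi$ be the companion matrix of $P$ on $U$, and $-e_1$ on $U'$.
4. Impose the nondegeneracy in (a): the norms of $f$ and $g$ are reduced, coprime to each other, and coprime to $e_4$, to $P(e_1)$ and to the norm of $k$.

Necessity follows from sections 3.2 and 4.1, since $U$ is cyclic and $\Sigma_d$ is the curve $P(e_1)=0$.

For the converse, step 3 has a unique solution because $1$ and $m$ form a basis of the functions on $\widehat S$ over $R$. We must check that $\Phi(p)$ is nilpotent. Along $y=0$ we have $x=O(m^2)$, so

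$$
fgk=-e_3(p)+e_1(p)\,m+O(m^2).
$$

Since $f$ and $g$ both vanish at the origin, $e_1(p)=e_3(p)=0$. Conditions (a) and (b) hold by steps 4 and 2, and (c) holds because $L\in\Lambda^2U$.

The Weinberg operator is nonzero exactly when $r=I(f,g)-I(g,k)\geq1$. In particular, *if $\Sigma_H$ and $\Sigma_L$ are the only branches of $\Delta=0$, the neutrino mass is always generated, and its rank is $I(f,g)$.*

### 5.2 Monodromy Groups

Appendix B establishes the following. *The monodromy group is $\mathbb Z_4$, $Dih_4$ or $S_4$, and each occurs with a nonzero Weinberg operator. If $H_u$ and $L$ belong to different orbits, as assumed in [1], the group is $Dih_4$.*

| Group | Orbits of $H_u$ and $L$ | Status in [1] | Smooth $\Sigma_{10}$ |
|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | different | allowed | impossible |
| $Dih_4$ | lengths $4$ and $2$ | allowed | realized |
| $Dih_4$ | lengths $2$ and $4$ | allowed | realized |
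| $\mathbb Z_4$ | the same | absent | realized |
| $S_4$ | the same | absent | realized |

Both dihedral scenarios come from one family:

$$
P=(t^2-\lambda t+y)^2-x(t-1)^2,\qquad\lambda=2y^r,\quad r\geq1. \tag{5.1}
$$

Here $e_1=2\lambda$, $e_2=2y+\lambda^2-x$, $e_3=2\lambda y-2x$ and $e_4=y^2-x$. The $10$ curve is smooth, and

$$
\Delta=4(x-\lambda^2)\big((1-\lambda)x+\lambda^2y\big). \tag{5.2}
$$

The two factors belong to the orbits of length two and four. Using $m=e_3/e_1$, we find on the two branches

$$
(m,m')=(y-\lambda,\ y+\lambda),\qquad (m,m')=\Big(\frac{y}{1-\lambda},\ (1-\lambda)y+\lambda^2\Big). \tag{5.3}
$$

All four entries vanish to first order in $y$. Thus (3.11) holds whichever branch carries $H_u$. On $F=0$ one has $e_4=mm'$ and $P(e_1)=(e_1^2+m)m'$, so neither branch lies in $\Sigma_{10}$ or $\Sigma_d$.

In the coordinates $(m,y)$, the branches are graphs whose difference has order $r$. The family therefore has rank one quark and charged lepton couplings, and a Weinberg operator of any prescribed rank $r$.

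### 5.3 Neutrino Masses and Mixing

Let the three lepton wavefunctions have vanishing orders $0,1,2$ at $p$. For arbitrary kinetic terms, the Gram–Schmidt process gives an orthonormal basis $L_e,L_\mu,L_\tau$ with orders $2,1,0$.

By (3.10), $L_\tau$ is the doublet of the massive charged lepton. The two other labels agree with the physical ones if the light charged leptons are ordered by vanishing order, as in the mechanisms of [4, 10]. We assume this when we distinguish $e$ from $\mu$.

Equation (3.12) shows that $M(\ell,\ell')$ vanishes when the two orders sum to $r$ or more, and is nonzero when they sum to $r-1$. In the basis $(e,\mu,\tau)$,

$$
M_{r=1}=\begin{pmatrix}0&0&0\\0&0&0\\0&0&\times\end{pmatrix},\quad
M_{r=2}=\begin{pmatrix}0&0&0\\0&0&\times\\0&\times&*\end{pmatrix},\quad
M_{r=3}=\begin{pmatrix}0&0&\times\\0&\times&*\\\times&*&*\end{pmatrix}. \tag{5.4}
$$

A cross denotes a nonzero entry, and a star an unconstrained one.

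The transverse case $r=1$ is generic. There the only massive neutrino is exactly the partner of the $\tau$, whatever the fluxes and metric. So at a generic point the local holomorphic coupling does not give the diluted hierarchy and large mixing estimated in [6].

*The smallest value of $r$ for which the local term mixes all three flavors is $r=3$. It gives three massive neutrinos with $M_{ee}=M_{e\mu}=0$.* This is the texture $A_1$, one of the two-zero patterns found viable in [18]; see [19] for a recent comparison with data. It is realized by (5.1) with $\lambda=2y^3$, while the charged fermion matrices keep rank one.

## 6 Conclusions

The local part of the Weinberg operator in an F-theory GUT is a residue, and it can be computed as explicitly as the Yukawa couplings. This makes the relation between flavor and $E_8$ sharp. A smooth $10$ curve forces $E_8$, the splitting $5=4+1$ and the Peccei–Quinn symmetry, and all such points have one normal form. With a cusp on the $10$ curve, $E_7$ is enough.

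Several questions remain. We have not classified $E_8$ points with singular $10$ curves, where $\mathbb Z_2\times\mathbb Z_2$ may still occur. The corrections which give mass to the light charged fermions can also perturb the zeros in (5.4), as can the moduli exchange of section 3.1. Finally, a compact model would have to satisfy the D-term and flux conditions, stabilize the tangency of the two curves, and supply a matter parity.

## Appendix A: Evaluation of the Residues

In this appendix we derive (3.10).

### A.1 Modes of a Cyclic Block

Identify $U=R[t]/(P)$ with its dual through the symmetric pairing $(v,w)=\operatorname{Res}_t\,vw/P$, summed over the roots of $P$. A matrix is then a polynomial kernel in $t_1,t_2$, and $v\otimes w$ acts by $v'\mapsto v\,(w,v')$. The kernels $X$ and $Y$ are antisymmetric, with

$$
DX=-(t_1+t_2)X,\qquad DY=(t_1+t_2)Y.
$$

Set $t_1=-t_2=t$. Antisymmetric kernels become odd polynomials. For $v=v_0(m)+tv_1(m)$, the relations among them become

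$$
P(t)v(-t)-v(t)P(-t)=2t\,(Ov_0-Ev_1). \tag{A.1}
$$

Hence $\operatorname{coker}D=R[m]/(E,O)$, the ring of functions on $F=0$. The classes annihilated by the equation of $\Sigma_H$ are the multiples of $gk$. Those annihilated by the equation of $\Sigma_L$ are the multiples of $fk$.

We may therefore choose a gauge in which

$$
(t_1+t_2)X=\tilde a\otimes1-1\otimes\tilde a,\qquad\tilde a=t\,a(m), \tag{A.2}
$$

where $a$ has degree at most $n-3$ and equals $gk\,h_u$ on $\widehat S$. The same holds for $Y$, with $a$ replaced by $b=fk\,\ell$.

Define $\xi=-X1=\xi_0+t\xi_1$ and $\eta=-Y1=\eta_0+t\eta_1$, represented by polynomials of degree less than $n$. Comparing the coefficients of $t_1^n$ and $t_2^n$ gives the polynomial identity

$$
(t_1+t_2)X=\tilde a(t_1)-\tilde a(t_2)+P(t_1)\xi(t_2)-\xi(t_1)P(t_2).
$$

Setting $t_2=-t_1$, and repeating the argument for $Y$, we get

$$
a=E\xi_1-O\xi_0,\qquad b=E\eta_1-O\eta_0. \tag{A.3}
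$$

On $F=0$ we have $P=(t^2+m)P_2$, with $P_2=t-m'$ for $n=3$ and $P_2=t^2-e_1t+m'$ for $n=4$. At a generic point of $\Sigma_H$, the pole of $X$ is simple and the kernel of $D$ is one-dimensional. The polar parts are thus

$$
X\sim c\,(t_1-t_2)P_2(t_1)P_2(t_2),\qquad\xi\sim c\,P_2, \tag{A.4}
$$

for a scalar $c$ with a simple pole.

For $n=3$, equation (A.3) gives $c\sim\xi_1=h_u/f$. For $n=4$ it gives $\xi_0=-h_u/f$ on $\widehat S$. Then $c$ is the coefficient of $m$ in $h_u/f$, which is the trace of $h_u/(f(m-m'))$ from $\widehat S$ to $S$. Residues commute with this trace. In both cases the Poincaré residue of $c\,dx\wedge dy$ is therefore

$$
\omega_H=\operatorname{Res}_{f=0}\frac{h_u\Omega}{f}. \tag{A.5}
$$

The corresponding form for $Y$ is $\omega_L=\operatorname{Res}_{g=0}(\ell\,\Omega/g)$.

### A.2 Cubic Couplings

A $10_M$ with wavefunction $\varphi\in U/tU=R/(e_n)$ has meromorphic section $\varphi/t$. By (2.1), $W_u=\operatorname{Res}\,\varphi\varphi'\,(t^{-1},X1)$. Since $t^{-1}=-t/m$ modulo $t^2+m$, equation (A.4) turns this into the residue of $\varphi\varphi'\omega_H/m$.

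For the down coupling, the Poincaré residue of $Y$ is $\omega_L\,(tP_2)\wedge P_2$. If $n=3$, the section for $H_d$ is $-h_d/e_1$, and $(tP_2)\wedge P_2\wedge1=\pm1$.

If $n=4$, the section for $H_d$ is $h_d/(t-e_1)$. Modulo $P_2$ this equals $-h_dt/m'$, and $(tP_2)\wedge P_2\wedge1\wedge t=\pm1$. In either case $W_d$ is the residue of $\pm h_d\varphi\,\omega_L/m'$.

### A.3 The Quartic Coupling

As endomorphisms of $U$,

$$
C=YX,\qquad A=-(Y\tilde a)\otimes1+(Y1)\otimes\tilde a.
$$

The class of $A$ in the cokernel is found by setting $t_1=t_2$. We may thus take $\Theta=(\tilde a\,Y1-Y\tilde a)\otimes1$, which is holomorphic by the argument preceding (3.5). It follows that

$$
\operatorname{Tr}C(A-2\Theta)=(1,YXY\tilde a)+(\tilde a,YXY1)-2\big(1,YX(\tilde a\,Y1)\big).
$$

The first two terms cancel, because $YXY$ is antisymmetric. The last is $-2(X\eta,\tilde a\eta)$.

Now insert (A.4). The factors $P_2$ cancel against $P$, leaving residues at the roots of $t^2+m$. There $\tilde a\eta=a(t\eta_0-m\eta_1)$, so

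$$
(X\eta,\tilde a\eta)\sim-c\,a\,(\eta_0^2+m\eta_1^2).
$$

Equation (3.8) becomes

$$
W_\nu=\tfrac12\operatorname{Res}_p\Big[a\,(\eta_0^2+m\eta_1^2)\,\omega_H\Big]. \tag{A.6}
$$

For $n=3$, both $b$ and $\eta_1$ are independent of $m$. Equation (A.3) then gives $\eta_0=-e_1\eta_1$ and $\eta_1=\ell/g$. So $\eta_0^2+m\eta_1^2=(e_1^2+e_2)\ell^2/g^2$, which proves (3.10) in this case.

For $n=4$, lift $f,g,k,\ell$ to $R[m]$, and write $O=fgk+qE$ and $b=fk\ell+q'E$. Equation (A.3) becomes

$$
E\,(\eta_1-q\eta_0-q')=fk\,(\ell+g\eta_0).
$$

At a generic point of the curve $E=f=0$, the functions $E$ and $f$ are independent coordinates, $k$ is nonzero, and $\eta$ is regular. On this curve we therefore have $\eta_0=-\ell/g$ and $\eta_1=q\eta_0+q'$. Hence

$$
a\,(\eta_0^2+m\eta_1^2)=kh_u(1+mq^2)\,\frac{\ell^2}{g}+\text{holomorphic}.
$$

The holomorphic term has no residue against $\omega_H$. This proves (3.10), with the unit $\kappa=1+mq^2$.

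## Appendix B: Monodromy Classification

Throughout this appendix $n=4$ and $\Sigma_{10}$ is smooth.

### B.1 The Possible Groups

Restrict $P$ to a small disc through $p$ transverse to $\Sigma_{10}$. All its lower coefficients vanish at $p$, and its constant term has a simple zero. It is thus an Eisenstein polynomial, and a loop around $p$ in the disc permutes its four roots cyclically.

The subgroups of $S_4$ containing a four-cycle are $\mathbb Z_4$, $Dih_4$ and $S_4$. In particular $\mathbb Z_2\times\mathbb Z_2$ is impossible.

### B.2 Groups Contained in $Dih_4$

If $G\neq S_4$, then $P$ factors over a quadratic extension:

$$
P=(t^2-\sigma t+\mu)(t^2-\bar\sigma t+\bar\mu). \tag{B.1}
$$

The coefficients lie in $R[\rho]$, where $\rho^2=w\in\mathfrak m$ is squarefree, and the bar sends $\rho\to-\rho$.

Write $\mu=\mu_0+\mu_1\rho$, with $\mu_0\in\mathfrak m$. Smoothness of $e_4=\mu_0^2-w\mu_1^2$ forces $w$ to be a coordinate and $\mu_1$ to be a unit. Rescale $\rho$ so that $\mu_1=1$, take coordinates $(w,y)$, and write $\sigma=\lambda+\lambda'\rho$. Then

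$$
\Delta=-\sigma\bar\sigma\,\Gamma,\qquad\Gamma=(\mu-\bar\mu)^2+e_1e_3=4(1-\lambda\lambda')w+4\lambda^2\mu_0. \tag{B.2}
$$

The factors $\sigma\bar\sigma$ and $\Gamma$ belong to the orbits of length two and four.

The curve $\Gamma=0$ is smooth, with coordinate $y$, and on it $w=O(y^2\mu_0)=O(y^3)$. Using $e_2=2\mu_0+\sigma\bar\sigma$ and $e_4=\mu_0^2-w$, we find there

$$
(m-m')^2=e_2^2-4e_4=O(y^3). \tag{B.3}
$$

Suppose now that $H_u$ and $L$ belong to different orbits. Then $G\neq S_4$, and one of the two fields lies on $\Gamma=0$. If $\mu_0$ were $O(y^2)$ on this curve, we would have $e_2=O(y^2)$ and $e_4=O(y^4)$. Both $m$ and $m'$ would then be $O(y^2)$, contradicting (3.11). So $\mu_0$ has a term linear in $y$.

The discriminants $\sigma^2-4\mu$ and $\bar\sigma^2-4\bar\mu$ consequently have independent linear parts in $\mathbb C\{\rho,y\}$. They are distinct primes, and their square roots generate an extension of degree four. Hence $|G|=8$ and $G=Dih_4$.

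### B.3 Realizations

**$Dih_4$.** The family (5.1) has the form (B.1), with $w=x$, $\sigma=\lambda+\rho$ and $\mu=y+\rho$. The preceding argument gives $G=Dih_4$.

**$S_4$.** In the normal form take $e_2=y$, so that $x=mm'$ and $y=m+m'$. Choose $f=2m+m'$, $g=m+3m'$ and $k=1$. This gives

$$
P=t^4+yt^3+yt^2+(2x+3y^2)\,t+x.
$$

The lines $f=0$ and $g=0$, together with their images under $m\leftrightarrow m'$, are four distinct lines. On each, $m$ and $m'$ have simple zeros. So (a) and (3.11) hold, and $r=1$.

On the two branches of $\Delta=0$, the function $(m-m')^2$ equals $9y^2$ and $4y^2$. Neither branch satisfies (B.3), so $G=S_4$.

**$\mathbb Z_4$.** In (B.1) take

$$
\rho^2=x,\qquad\sigma=(\rho-y)(\rho-y-y^2),\qquad\mu=\rho+\sigma^2/4.
$$

Then $e_4\equiv-x$ modulo $\mathfrak m^2$. All roots lie in $\mathbb C\{x^{1/4},y\}$, so $G=\mathbb Z_4$.

Place $H_u$ and $L$ on the two branches of $\sigma=0$. They are the graphs $m=y$ and $m=y+y^2$, and on both $m'=-y+O(y^2)$. Thus (3.11) holds and $I(f,g)=2$.

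The remaining branch is $\Gamma=0$. Here $\mu_0$ vanishes to order at least four in $y$, so $m=O(y^2)$. The three branches are distinct in $S$, and (a) holds. Finally $I(g,k)=1$, which gives $r=1$.
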